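\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclarePairedDelimiter{\card}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\{}{\}}
\newcommand{\rtwo}{\rho^{\{2\}}}
\newcommand{\gf}{\gamma_{\mathrm f}}
\newcommand{\bx}{\mathbin{\Box}}
\numberwithin{equation}{section}

\title{A Proof of Vizing's Conjecture\\ for Pairs of Graphs\\
  without Large Half-Integral Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

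\begin{document}
\maketitle

\begin{abstract}
  Vizing conjectured that the domination number satisfies
  $\gamma(G\bx H)\ge\gamma(G)\gamma(H)$. The classical lower bounds for
  $\gamma(G\bx H)$ are strong when a factor has a large packing. In this paper,
  we prove the conjectured inequality in the opposite situation: it holds
  whenever the domination number of each factor is at least $8$ times its
  $\{2\}$-packing number. For such pairs, the published bounds give at most
  about $3/4$ of the conjectured value. The proof minimizes an exponential
  potential on one factor and converts the minimizer into a distribution on
  sets of layers of the product.

  The same method proves the inequality whenever the domination number of each
  factor is at least $4$ times its fractional domination number. By separate
  arguments, we prove it for any two regular graphs of degrees at least $27$,
  and we raise the constant known for one claw-free factor from $3/4$ to $4/5$.
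\end{abstract}

\section{Introduction}

Vizing's conjecture asserts that the domination number is supermultiplicative
under the Cartesian product. Gaar, Krenn, Margulies and Wiegele~\cite{GKMW}
translated it into a question on sums of squares and found certificates for
several ranges of the orders and domination numbers of the factors; see
also~\cite{GS}. As they point out, the conjecture was already known in these
ranges, and new cases require both domination numbers to be at least four. Here
we establish new cases in which both domination numbers are arbitrarily large.

If a factor has a packing, or even a fractional packing, as large as its
domination number, then the conjectured inequality follows by double counting.
The smaller the packings are, the less this argument gives. Recently,
Steiner~\cite{Steiner} showed that small packings can be exploited too. If the
$\{2\}$-packing number $\rtwo$ of a factor, which is twice the weight of a
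largest half-integral packing, is negligible compared to its domination number,
then $3/4-o(1)$ of the conjectured bound holds. Our main result gives the full
bound when both factors have small $\{2\}$-packing number.

\begin{theorem}\label{thm:main}
  All graphs $G$ and $H$ satisfy
  \begin{equation*}
    \gamma(G\bx H)\ \ge\ \frac{12}{11}
    \Bigl(\gamma(G)-\frac{\rtwo(G)}{3}\Bigr)
    \Bigl(\gamma(H)-\frac{\rtwo(H)}{3}\Bigr).
  \end{equation*}
  In particular, if $\gamma(G)\ge 8\rtwo(G)$ and $\gamma(H)\ge 8\rtwo(H)$, then
  $\gamma(G\bx H)\ge\gamma(G)\gamma(H)$.
\end{theorem}

The general bounds in \cite{CS,Bresar,Steiner,AK} partition one factor into
subsets of closed neighborhoods. Each vertex of a dominating set of the product
is then counted once for the part in which it lies, and once more, at a
discount, for the parts that it helps to dominate. The first count alone uses
up the whole budget. We replace the partition by small random sets, which makes
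both counts cheap at the same time.

We do not decide the conjecture for all pairs of graphs, and we do not improve
the constant $2/3$ that is known for all pairs~\cite{AK}.

The paper proceeds as follows. Section~\ref{sec:back} collects definitions and
earlier results. In Section~\ref{sec:sampling}, we attach an inequality to every
set of layers of the product. Section~\ref{sec:method} explains how to weight
these inequalities. In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main}.
Section~\ref{sec:gap} treats graphs with small fractional domination number and
regular graphs, and Section~\ref{sec:claw} treats claw-free graphs. We close
with open questions in Section~\ref{sec:conc}.

\section{Background and Definitions}\label{sec:back}

\subsection{Definitions from Graph Theory}

All graphs are finite, simple and have at least one vertex. We write $N[P]$ for
the closed neighborhood of a vertex set $P$, and we say that $P$
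\emph{dominates} $S$ if $S\subseteq N[P]$. For $S\subseteq V(G)$, let
$\gamma_G(S)$ be the least size of a subset of $V(G)$ that dominates $S$. The
\emph{domination number} is $\gamma(G)=\gamma_G(V(G))$. The \emph{Cartesian
product} $G\bx H$ has vertex set $V(G)\times V(H)$, and two of its vertices are
adjacent if they agree in one coordinate and are adjacent in the other. A graph
is \emph{claw-free} if it has no induced $K_{1,3}$.

\begin{conjecture}[Vizing~\cite{Vizing}]
  All graphs $G$ and $H$ satisfy
  \begin{equation}\label{eq:vizing}
    \gamma(G\bx H)\ge\gamma(G)\gamma(H).
  \end{equation}
\end{conjecture}

\subsection{Historical Notes}

Inequality~\eqref{eq:vizing} is known if one factor satisfies the partition
condition of Barcalkin and German~\cite{BG}, has domination number at most
three~\cite{Sun}, is chordal~\cite{AS}, or has equal domination and fractional
domination numbers. Clark, Ismail and Suen~\cite{CIS} proved it for two
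$r$-regular graphs with $r\le3$ or $r\ge27$. We refer to~\cite{survey} for a
survey.

In 2000, Clark and Suen~\cite{CS} proved \eqref{eq:vizing} up to the factor
$1/2$. Building on work of Bre\v{s}ar~\cite{Bresar} and of Hou and
Lu~\cite{HL}, Steiner~\cite{Steiner} raised this factor to about $0.5643$ in
2026. His main new ingredient is the inequality
\begin{equation*}
  \gamma(G\bx H)\ge\frac34\Bigl(\gamma(G)-\frac{\rtwo(G)}3\Bigr)\gamma(H),
\end{equation*}
which is the closest predecessor of Theorem~\ref{thm:main}. Aliabadi and
Krop~\cite{AK} refined it by a term involving the packing number of $H$, and
they reached the factor $2/3$ for all pairs. For one claw-free factor,
Krop~\cite{Krop} obtained $2/3$, and Bre\v{s}ar and Henning~\cite{BH}
obtained $3/4$.

\subsection{Definitions around Packings and Penalties}

For a function $f$ on vertices, we write $f(S)=\sum_{v\in S}f(v)$. The
\emph{packing number} $\rho(G)$ is the largest number of vertices with pairwise
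disjoint closed neighborhoods. The \emph{$\{2\}$-packing number} $\rtwo(G)$ is
the maximum of $f(V(G))$ over all $f\colon V(G)\to\mathbb Z_{\ge0}$ with
$f(N[v])\le2$ for every $v$. The \emph{fractional domination number} $\gf(G)$ is
the minimum of $f(V(G))$ over all $f\colon V(G)\to\mathbb R_{\ge0}$ with
$f(N[v])\ge1$ for every $v$.

By double counting, a non-negative function with $f(N[v])\le j$ for every $v$
has total weight at most $j\gf(G)$. Hence
$\rho(G)\le\rtwo(G)/2\le\gf(G)\le\gamma(G)$.

\begin{definition}
  For $t\ge1$, the \emph{penalized domination number} of $G$ is
  \begin{equation*}
    p_t(G)=\min_{P\subseteq V(G)}
    \Bigl(\card P+\frac1t\card[\big]{V(G)\setminus N[P]}\Bigr).
  \end{equation*}
\end{definition}

This number is positive. We have $p_1(G)=\gamma(G)$, and $2p_2(G)$ is the Roman
domination number. We compare $p_t$ with $\gamma$ by means of the following
known estimates, the first of which goes back to Bre\v{s}ar~\cite{Bresar}.

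\begin{lemma}[Steiner {\cite[Lemmas 2.2 and 2.3]{Steiner}}]\label{lem:steiner}
  For every graph $G$ and every $S\subseteq V(G)$,
  \begin{equation*}
    \gamma_G(S)\le\frac{\card S+\rho(G)}2
    \qquad\text{and}\qquad
    \gamma_G(S)\le\frac{\card S+\rtwo(G)}3 .
  \end{equation*}
\end{lemma}

The usual greedy argument for set cover extends this to larger denominators. Put
\begin{equation*}
  \mathsf h_t=\sum_{j=1}^t\frac1j
  \qquad\text{and}\qquad
  \eta_t=\mathsf h_t-\frac76,
\end{equation*}
and note that $\eta_t\le\ln t$.

\begin{lemma}\label{lem:greedy}
  For every integer $t\ge3$ and every $S\subseteq V(G)$, we have
  $\gamma_G(S)\le\card S/t+\eta_t\gf(G)$.
\end{lemma}

\begin{proof}
  Let $F_t=\max_S\bigl(\gamma_G(S)-\card S/t\bigr)$. Lemma~\ref{lem:steiner}
  gives $F_3\le\frac23\gf(G)=\eta_3\gf(G)$. For $t\ge4$, let $S$ be an
  inclusion-minimal set attaining $F_t$. If some vertex $v$ dominated $t$ or
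  more vertices of $S$, then $S\setminus N[v]$ would attain $F_t$ as well. So
  there is no such vertex, and therefore $\card S\le(t-1)\gf(G)$. It follows that
  \begin{equation*}
    F_t\le F_{t-1}+\frac{\card S}{t(t-1)}\le F_{t-1}+\frac{\gf(G)}t ,
  \end{equation*}
  and the claim follows by induction.
\end{proof}

Since $\gamma(G)\le\card P+\gamma_G(V(G)\setminus N[P])$ for every $P$, the two
lemmas yield
\begin{subequations}
\begin{align}
  p_2(G)&\ge\gamma(G)-\rho(G)/2,\label{eq:p2}\\
  p_3(G)&\ge\gamma(G)-\rtwo(G)/3,\label{eq:p3}\\
  p_t(G)&\ge\gamma(G)-\eta_t\gf(G)\qquad\text{for integers $t\ge3$}.\label{eq:pt}
\end{align}
\end{subequations}

\section{Vizing's Conjecture as a Sampling Problem}\label{sec:sampling}

\begin{notation}\label{not:D}
  From now on, $D$ is a minimum dominating set of $G\bx H$. Its \emph{columns}
  and \emph{rows} are
  \begin{equation*}
    D_g=\set{h:(g,h)\in D}\subseteq V(H)
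    \qquad\text{and}\qquad
    D^h=\set{g:(g,h)\in D}\subseteq V(G).
  \end{equation*}
  For $Y\subseteq V(H)$, we put $C(Y)=\set{g\in V(G):Y\subseteq N[D_g]}$.
\end{notation}

That $D$ is dominating means that
\begin{equation}\label{eq:dom}
  h\in N[D_g]\quad\text{or}\quad g\in N[D^h]
  \qquad\text{for all $g\in V(G)$ and $h\in V(H)$.}
\end{equation}
The next lemma is the projection step of Clark and Suen~\cite{CS}, stated for an
arbitrary set $Y$ and with penalties.

\begin{lemma}\label{lem:layers}
  Let $s\ge1$. For every $Y\subseteq V(H)$ and every $h\in V(H)$,
  \begin{subequations}
  \begin{align}
    p_s(G)&\le\sum_{h'\in Y}\card{D^{h'}}+\frac1s\card{C(Y)},\label{eq:set}\\
    p_s(G)&\le\Bigl(1-\frac1s\Bigr)\card{D^h}+\frac1s\card{C(\set h)}.
    \label{eq:single}
  \end{align}
  \end{subequations}
\end{lemma}

\begin{proof}
  Let $T=\bigcup_{h'\in Y}D^{h'}$. By \eqref{eq:dom}, every vertex that $T$ does
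  not dominate lies in $C(Y)\setminus T$. Hence
  $p_s(G)\le\card T+\card{C(Y)\setminus T}/s$, which implies \eqref{eq:set}. For
  $Y=\set h$ we have $T=D^h\subseteq C(\set h)$, which gives \eqref{eq:single}.
\end{proof}

We want to add up these inequalities with non-negative weights. The total weight
should be large. At the same time, the sets containing any given vertex should
have small weight, and so should the sets dominated by any given column. Large
sets violate the first requirement, and small sets tend to violate the second.

\section{Methodology}\label{sec:method}

\subsection{Overview of the Method}

The weights are found in three steps.
\begin{itemize}
  \item Step 1: Minimize a potential over the subsets of $V(H)$.
  \item Step 2: Sample from the vertices that the minimizer does not dominate.
  \item Step 3: Add up the inequalities of Lemma~\ref{lem:layers}.
\end{itemize}
Optimizing an auxiliary function in place of the true objective is an idea
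familiar from non-oblivious local search~\cite{KMSV}. Our potential is
exponential, so that its differences are probabilities of events concerning a
random set.

Throughout this section, we fix $s,t\ge1$ and put
\begin{equation*}
  u=p_s(G),\qquad v=p_t(H),\qquad c=\frac{\card D}{uv},\qquad
  x_h=\frac{\card{D^h}}u\quad\text{for $h\in V(H)$}.
\end{equation*}
Thus $\sum_hx_h=cv$. We also fix positive parameters $\beta$, $K$ and $A$ with
\begin{equation}\label{eq:budget}
  \beta c+K\le1 .
\end{equation}

\subsection{Minimize a Potential}

For $h\in V(H)$, let
\begin{equation*}
  a(h)=\min\set{\beta x_h,\,1/t}
  \qquad\text{and}\qquad
  z(h)=1-t\,a(h)\ge0 .
\end{equation*}
With $\lambda=A/(Kv)$, we define
\begin{equation*}
  \Phi(S)=a(S)+Kv\bigl(1-e^{-\lambda z(S)}\bigr)
  \qquad\text{for $S\subseteq V(H)$}.
\end{equation*}
Choose $P\subseteq V(H)$ so that $\card P+\Phi(V(H)\setminus N[P])$ is as small
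as possible, and put
\begin{equation*}
  U=V(H)\setminus N[P],\qquad W=\set{h\in U:z(h)>0},\qquad y=\lambda z(U).
\end{equation*}

\begin{lemma}\label{lem:minimizer}
  We have $1-e^{-y}<y/(tA)$. Moreover, every $L\subseteq V(H)$ satisfies
  \begin{equation}\label{eq:marginal}
    \Phi(U)-\Phi(U\setminus N[L])\le\card L .
  \end{equation}
\end{lemma}

For $tA>1$, the first statement keeps $y$ away from zero, so many vertices
remain undominated. The second says that no set dominates them efficiently.

\begin{proof}[Proof of Lemma~\ref{lem:minimizer}]
  By \eqref{eq:budget}, we have $\Phi(V(H))<\beta cv+Kv\le v$. Comparing $P$
  with the empty set and using the definition of $v=p_t(H)$, we get
  \begin{equation*}
    \card P+\Phi(U)\le\Phi(V(H))<v\le\card P+\frac{\card U}t
    =\card P+a(U)+\frac{z(U)}t .
  \end{equation*}
  Hence $Kv(1-e^{-y})<z(U)/t=Kv\,y/(tA)$. Comparing $P$ with $P\cup L$ gives
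  \eqref{eq:marginal}.
\end{proof}

\subsection{Sample from the Undominated Vertices}

Let $Z$ be a random subset of $W$ that contains each $h\in W$ independently with
probability $1-e^{-\lambda z(h)}$. Then
\begin{equation}\label{eq:Z}
  \Pr[Z\ne\emptyset]=1-e^{-y}
  \qquad\text{and}\qquad
  Kv\Pr[h\in Z]\le A\,z(h).
\end{equation}

\begin{lemma}\label{lem:column}
  Every $L\subseteq V(H)$ satisfies
  \begin{equation*}
    a(W\cap N[L])+Kv\Pr\bigl[\emptyset\ne Z\subseteq N[L]\bigr]\le\card L .
  \end{equation*}
\end{lemma}

\begin{proof}
  As $z$ vanishes on $U\setminus W$, the probability equals
  $e^{-\lambda z(U\setminus N[L])}-e^{-\lambda z(U)}$. Furthermore,
  $a(W\cap N[L])\le a(U)-a(U\setminus N[L])$. So the left-hand side is at most
  $\Phi(U)-\Phi(U\setminus N[L])$, and \eqref{eq:marginal} applies.
\end{proof}

\subsection{Add up the Inequalities}

The following proposition is all that we need from this section. It involves the
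quadratic polynomial
\begin{equation}\label{eq:b}
  b(x)=\beta x\Bigl(1-\Bigl(1-\frac1s\Bigr)x\Bigr)-Ax(1-t\beta x).
\end{equation}

\begin{proposition}\label{prop:master}
  Suppose that \eqref{eq:budget} holds. Then the set $W$ and the number $y\ge0$
  satisfy
  \begin{subequations}
  \begin{gather}
    \frac1v\sum_{h\in W}x_h\le c,\qquad
    \frac1v\sum_{h\in W}(1-t\beta x_h)=\frac{Ky}A,\label{eq:moments}\\
    1-e^{-y}<\frac y{tA},\label{eq:ylarge}\\
    K(1-e^{-y})+\frac1v\sum_{h\in W}b(x_h)\le\frac cs .\label{eq:master}
  \end{gather}
  \end{subequations}
\end{proposition}

\begin{proof}
  For $h\in W$, we have $a(h)=\beta x_h$ and $z(h)=1-t\beta x_h$. This gives
  \eqref{eq:moments}, and \eqref{eq:ylarge} is part of Lemma~\ref{lem:minimizer}.

  Now take \eqref{eq:set} with weight $Kv\Pr[Z=Y]$ for every non-empty
  $Y\subseteq W$, take \eqref{eq:single} with weight $a(h)$ for every $h\in W$,
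  and add up. By Lemma~\ref{lem:column} with $L=D_g$, a vertex $g$ is counted in
  the sets $C(\cdot)$ with total weight at most $\card{D_g}$. Together with
  \eqref{eq:Z} and $\card{D^h}=ux_h$, this yields
  \begin{equation*}
    u\bigl(Kv(1-e^{-y})+a(W)\bigr)
    \le u\sum_{h\in W}\Bigl(A\,z(h)+\Bigl(1-\frac1s\Bigr)a(h)\Bigr)x_h
    +\frac{\card D}s .
  \end{equation*}
  Dividing by $uv$ and rearranging gives \eqref{eq:master}.
\end{proof}

\section{Vizing's Inequality for
  \texorpdfstring{$\gamma\ge8\rtwo$}{Small \{2\}-Packing Numbers}}
\label{sec:main}

We now apply Proposition~\ref{prop:master} with $s=t=3$.

\begin{theorem}\label{thm:three}
  All graphs $G$ and $H$ satisfy
  $\gamma(G\bx H)\ge\frac{12}{11}\,p_3(G)\,p_3(H)$.
\end{theorem}

The proof bounds the polynomial $b$ from below by two linear functions, one for
each of the two sums in \eqref{eq:moments}. One of them is used when $y$ is
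large and the other when $y$ is small.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
  Let $s=t=3$ and assume that $c<12/11$. We choose
  \begin{equation*}
    \beta=\frac25,\qquad K=\frac{31}{55},\qquad A=\frac{29}{50}.
  \end{equation*}
  Then $\beta c+K<\frac{24}{55}+\frac{31}{55}=1$, so
  Proposition~\ref{prop:master} applies, and \eqref{eq:b} becomes
  \begin{equation*}
    b(x)=-\frac9{50}x+\frac{161}{375}x^2 .
  \end{equation*}
  For all real $x$, we have
  \begin{equation}\label{eq:minorants}
    b(x)\ge-\frac9{50}x
    \qquad\text{and}\qquad
    b(x)\ge-\frac{13}{500}\Bigl(1-\frac65x\Bigr).
  \end{equation}
  The first inequality is clear. In the second, the difference of the two sides
  is $\frac{161}{375}x^2-0.2112\,x+0.026$. Its discriminant is negative, because
  \begin{equation*}
    0.2112^2<0.04461<0.04465<4\cdot\tfrac{161}{375}\cdot0.026 .
  \end{equation*}

  The concave function $\xi\mapsto1-e^{-\xi}-\xi/1.74$ vanishes at $0$. It is
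  positive at $1.23$, since $1-e^{-1.23}>0.7077$ and $1.23/1.74<0.7069$. As
  $tA=1.74$, inequality \eqref{eq:ylarge} therefore forces $y>1.23$.

  \emph{Case $y\le6$.} By \eqref{eq:master}, \eqref{eq:moments} and the second
  inequality in \eqref{eq:minorants},
  \begin{equation*}
    \frac c3\ge K\Bigl(1-e^{-y}-\frac{13}{290}\,y\Bigr).
  \end{equation*}
  The expression in parentheses is concave in $y$. It exceeds $0.652$ at
  $y=1.23$ and $0.728$ at $y=6$. Hence $c/3>0.65K>0.366$.

  \emph{Case $y>6$.} Using the first inequality in \eqref{eq:minorants} instead,
  we get
  \begin{equation*}
    \frac c3\ge K(1-e^{-6})-\frac9{50}\cdot\frac{12}{11}>0.5622-0.1964>0.365 .
  \end{equation*}

  Both cases contradict $c/3<4/11<0.364$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The right-hand side of \eqref{eq:p3} is positive, because
  $\rtwo\le2\gamma$. So the first statement follows from
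  Theorem~\ref{thm:three} and \eqref{eq:p3}. The second follows from
  $\frac{12}{11}\bigl(\frac{23}{24}\bigr)^2=\frac{529}{528}>1$.
\end{proof}

\begin{example}
  Suppose that every set of at most three vertices of $G$ lies in a closed
  neighborhood. Then $\rtwo(G)=2$, because a non-negative integer function of
  total weight at least $3$ puts weight at least $3$ on some set of at most
  three vertices. Hence \eqref{eq:vizing} holds for any two such graphs with
  domination numbers at least $16$, whatever their orders are.
\end{example}

\section{Vizing's Inequality for
  \texorpdfstring{$\gamma\ge4\gf$}{Large Integrality Gaps}
  and for Regular Graphs}
\label{sec:gap}

\subsection{An Inequality for Arbitrary Penalties}

If we choose $A=\beta$, then Proposition~\ref{prop:master} gives a bound in
closed form.

\begin{theorem}\label{thm:general}
  For all graphs $G$ and $H$, all $s,t\ge1$ and all $\xi>0$,
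  \begin{equation*}
    \gamma(G\bx H)\ge\frac{1-e^{-\xi}}{1/s+\xi/t}\;p_s(G)\,p_t(H).
  \end{equation*}
\end{theorem}

\begin{proof}
  Let $\theta=\xi/(1-e^{-\xi})>1$ and $A=\beta=\theta/t$. The claim is
  equivalent to
  \begin{equation}\label{eq:goal}
    (1-\beta c)(1-e^{-\xi})\le c/s .
  \end{equation}
  This is trivial if $\beta c\ge1$. Otherwise, we apply
  Proposition~\ref{prop:master} with $K=1-\beta c$. Here
  $b(x)=\beta(\theta-1+1/s)x^2\ge0$. By \eqref{eq:ylarge}, we have $y>0$ and
  $(1-e^{-y})/y<(1-e^{-\xi})/\xi$. This quotient is decreasing, so $y>\xi$. Now
  \eqref{eq:master} implies \eqref{eq:goal}.
\end{proof}

\subsection{Graphs with Small Fractional Domination Number}

\begin{corollary}\label{cor:gap}
  Let $q\ge4$, and suppose that $\gamma(G)\ge q\gf(G)$ and
  $\gamma(H)\ge q\gf(H)$. Then
  \begin{equation*}
    \gamma(G\bx H)\ge\max\set[\Big]{1,\frac{e^{q-2}}{q^2}}\,\gamma(G)\gamma(H).
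  \end{equation*}
\end{corollary}

\begin{proof}
  Let $t\ge3$ be an integer with $\eta_t\le q$. Theorem~\ref{thm:general} with
  $s=t$ and $\xi=1$, together with \eqref{eq:pt}, gives
  \begin{equation*}
    \gamma(G\bx H)\ge0.316\,t\Bigl(1-\frac{\eta_t}q\Bigr)^2\gamma(G)\gamma(H).
  \end{equation*}
  For $t=12$, we have $\eta_t<1.94$, so the coefficient is at least
  $3.79\cdot0.515^2>1$. For $t=\lfloor e^{q-2}\rfloor\ge7$, we have
  $\eta_t\le q-2$ and $t\ge\frac78e^{q-2}$, so the coefficient is at least
  $0.316\cdot\frac78\cdot4\,e^{q-2}/q^2>e^{q-2}/q^2$.
\end{proof}

If only one factor has a small fractional domination number, we obtain the
following.

\begin{corollary}\label{cor:one}
  Let $q\ge3$ be an integer, and suppose that $\gamma(H)\ge q\gf(H)$. Then every
  graph $G$ satisfies
  \begin{equation*}
    \gamma(G\bx H)\ge\Bigl(1-\frac{4\ln q}q\Bigr)
    \bigl(2\gamma(G)-\rho(G)\bigr)\gamma(H).
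  \end{equation*}
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{thm:general} with $s=2$, $t=q$ and $\xi=\ln q$, and use
  \eqref{eq:p2} and \eqref{eq:pt}. The coefficient of
  $(2\gamma(G)-\rho(G))\gamma(H)$ is at least
  \begin{equation*}
    \frac{(1-1/q)\bigl(1-(\ln q)/q\bigr)}{1+2(\ln q)/q}\ge1-\frac{4\ln q}q .
    \qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  Fix $\varepsilon>0$ and let $\gamma(H)/\gf(H)$ be large enough. By
  Corollary~\ref{cor:one}, inequality \eqref{eq:vizing} then holds for every $G$
  with $\rho(G)\le(1-\varepsilon)\gamma(G)$.
\end{remark}

\subsection{Regular Graphs}

For regular graphs, no potential is needed. We use the theorem of
Arnautov~\cite{Arnautov} and Payan~\cite{Payan}, which states that a graph with
$n$ vertices and minimum degree $r$ has domination number at most
$n\,\mathsf h_{r+1}/(r+1)$. For equal degrees, the following result is due to
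Clark, Ismail and Suen~\cite{CIS}.

\begin{theorem}\label{thm:regular}
  If $G$ is $r$-regular and $H$ is $d$-regular with $r,d\ge27$, then
  \eqref{eq:vizing} holds.
\end{theorem}

\begin{proof}
  We may assume that $r\le d$. Let $n=\card{V(G)}$. A vertex of $G\bx H$
  dominates $r+d+1\le2(d+1)$ vertices, so
  \begin{equation*}
    \gf(H)\le\frac{\card{V(H)}}{d+1}\le\frac{2\card D}n .
  \end{equation*}
  By \eqref{eq:dom}, the set $R_g=V(H)\setminus N[D_g]$ is contained in the union
  of the columns $D_{g'}$ over the neighbors $g'$ of $g$. Thus
  $\sum_g\card{R_g}\le r\card D$. We sum
  $\gamma(H)\le\card{D_g}+\gamma_H(R_g)$ over all $g$ and use
  Lemma~\ref{lem:greedy} with $t=\lceil r/2\rceil$. This gives
  \begin{equation*}
    n\gamma(H)\le\Bigl(1+\frac rt+2\eta_t\Bigr)\card D .
  \end{equation*}
  By the theorem of Arnautov and Payan, it remains to show that
  \begin{equation}\label{eq:harmonic}
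    1+\frac rt+2\eta_t\le\frac{r+1}{\mathsf h_{r+1}} .
  \end{equation}

  For $r=27$, the left-hand side is below $7.10$ and the right-hand side is above
  $7.12$. For $r\ge28$, the left-hand side is at most
  $\ell(r)=\frac23+2\mathsf h_{\lceil r/2\rceil}$, and
  $\ell(28)<7.17<7.32<29/\mathsf h_{29}$. When $r$ increases by one, $\ell$
  increases by at most $4/(r+1)$. The right-hand side of \eqref{eq:harmonic}
  increases by at least
  \begin{equation*}
    \frac{1-1/\mathsf h_{r+1}}{\mathsf h_{r+2}}\ge\frac2{3\mathsf h_{r+2}}
    \ge\frac4{r+1},
  \end{equation*}
  because $\mathsf h_{r+1}\ge3$ and $r+1\ge6\mathsf h_{r+2}$ for $r\ge28$. So
  \eqref{eq:harmonic} follows by induction.
\end{proof}

\section{A Bound for One Claw-Free Factor}\label{sec:claw}

In this section, we combine Lemma~\ref{lem:layers} with a second potential
argument.

\begin{theorem}\label{thm:claw}
  If $H$ is claw-free, then every graph $G$ satisfies
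  \begin{equation*}
    \gamma(G\bx H)\ge\Bigl(\gamma(G)-\frac{\rho(G)}3\Bigr)\gamma(H)
    \qquad\text{and}\qquad
    \gamma(G\bx H)\ge\frac45\,\gamma(G)\gamma(H).
  \end{equation*}
\end{theorem}

\subsection{Auxiliary Results}

We start from the set-up used by Krop~\cite{Krop} and by Bre\v{s}ar and
Henning~\cite{BH}. Let $H$ be claw-free, let $k=\gamma(H)$ and let
$[k]=\set{1,\dots,k}$. By a theorem of Allan and Laskar~\cite{AL}, $H$ has an
independent dominating set $\set{v_1,\dots,v_k}$. The \emph{list} of $w\in V(H)$
is $\Lambda(w)=\set{i:v_i\in N[w]}$. It has one or two elements, as $H$ is
claw-free.

We call $v_1,\dots,v_k$ the \emph{centers}. Any other vertex is \emph{private}
if its list has one element, and \emph{shared} otherwise. Let $n_0$, $n_1$ and
$n_2$ count the pairs $(g,h)\in D$ in which $h$ is a center, private and shared,
respectively. So $\card D=n_0+n_1+n_2$.

\begin{lemma}\label{lem:claw1}
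  We have $\bigl(2\gamma(G)-\rho(G)\bigr)k\le2\card D-n_1$.
\end{lemma}

\begin{proof}
  We have $\sum_i\card{D^{v_i}}=n_0$ and
  $\sum_i\card{C(\set{v_i})}\le n_0+n_1+2n_2$. Summing \eqref{eq:single} with
  $s=2$ over the centers gives $2kp_2(G)\le2n_0+n_1+2n_2$. Now use \eqref{eq:p2}.
\end{proof}

\begin{lemma}\label{lem:claw2}
  We have $\gamma(G)k\le\card D+n_1$.
\end{lemma}

The idea is to give colors from $[k]$ to the vertices of $G$ so that every color
class is dominating. Each vertex picks a basis of a matroid and tries to avoid
the colors of its neighbors. As in Rosenthal's argument for congestion
games~\cite{Rosenthal}, minimizing the total number of conflicts makes all
choices optimal at once.

\begin{proof}[Proof of Lemma~\ref{lem:claw2}]
  For $g\in V(G)$, let $F_g$ be the union of the lists of the centers and private
  vertices in $D_g$, and let $F^*_g=\bigcup_{g'\in N[g]}F_{g'}$. Consider the
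  family of sets that has one member $\Lambda(w)$ for each shared $w\in D_g$ and
  one member $[k]$ for each private $w\in D_g$. Its partial transversals are the
  independent sets of a matroid $M_g$ on $[k]$. Every basis of $M_g$ meets every
  member of the family, since it could be extended otherwise.

  Choose bases $B_g$ of the matroids $M_g$ that minimize
  \begin{equation}\label{eq:conflicts}
    \sum_{gg'\in E(G)}\card{B_g\cap B_{g'}}+\sum_{g\in V(G)}\card{B_g\cap F^*_g}.
  \end{equation}
  Fix $g$, and let $J$ be the set of colors that lie neither in $F^*_g$ nor in
  $B_{g'}$ for any neighbor $g'$ of $g$.

  We first show that $J$ is independent in $M_g$. Let $I\subseteq J$ and
  $V_I=\set{w:\Lambda(w)\subseteq I}$. If $g'$ is a neighbor of $g$, then the
  list of every vertex of $D_{g'}$ meets $F_{g'}\cup B_{g'}$, so
  $D_{g'}\cap V_I=\emptyset$. By \eqref{eq:dom}, the column $D_g$ dominates
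  $V_I$. Let $X=D_g\cap N[V_I]$. Then $X\cup\set{v_j:j\notin I}$ dominates $H$,
  and so $\card X\ge\card I$.

  The set $X$ contains no center $v_j$, since $j$ would lie in both $I$ and
  $F_g$. Nor does it contain a shared vertex $x$ with
  $\Lambda(x)\cap I=\emptyset$. Indeed, such a vertex, its two adjacent centers
  and a neighbor of $x$ in $V_I$ would induce a claw. Hence every vertex of $X$
  contributes a member of the family that meets $I$. By Hall's theorem, $J$ is
  independent.

  Next, we show that $J\subseteq B_g$. Suppose that $i\in J\setminus B_g$. The
  circuit in $B_g\cup\set i$ is not contained in $J$, so it has an element
  $j\in B_g\setminus J$. Replacing $j$ by $i$ gives another basis and decreases
  \eqref{eq:conflicts}, which is a contradiction.

  As $g$ was arbitrary, each of the $k$ sets $\set{g:i\in F_g\cup B_g}$ dominates
  $G$. Their sizes add up to at most
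  $\sum_g\bigl(\card{F_g}+\card{B_g}\bigr)\le(n_0+n_1)+(n_1+n_2)=\card D+n_1$.
\end{proof}

\subsection{Proof of the Bound}

Let $\gamma^{\{m\}}(H)$ be the minimum of $f(V(H))$ over all
$f\colon V(H)\to\mathbb Z_{\ge0}$ with $f(N[h])\ge m$ for every $h$. Hou and
Lu~\cite[equation~(5)]{HL} (see also \cite[Section~3]{Steiner}) proved that all
graphs $G$ and $H$ satisfy
\begin{equation}\label{eq:houlu}
  \gamma(G\bx H)\ge\rho(G)\gamma(H)+\gamma^{\{m\}}(H),
  \qquad\text{where $m=\gamma(G)-\rho(G)$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
  Adding Lemmas~\ref{lem:claw1} and~\ref{lem:claw2} gives
  \begin{equation}\label{eq:clawA}
    3\card D\ge\bigl(3\gamma(G)-\rho(G)\bigr)k ,
  \end{equation}
  which is the first claim. Every vertex of $H$ lies in at most two of the sets
  $N[v_i]$, so $\gamma^{\{m\}}(H)\ge mk/2$. Thus \eqref{eq:houlu} gives
  $2\card D\ge\bigl(\gamma(G)+\rho(G)\bigr)k$. Adding this to \eqref{eq:clawA}
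  yields $5\card D\ge4\gamma(G)k$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conc}

\subsection{Conclusions}

Vizing's inequality holds, with room to spare, if neither factor has a large
half-integral packing. Equivalently, any pair that violates it has a factor with
$\rtwo>\gamma/8$. By Corollary~\ref{cor:gap}, such a pair also has a factor with
$\gf>\gamma/4$. Both statements come from Proposition~\ref{prop:master}, which
makes no assumption on the structure or the size of the graphs.

\subsection{Future Work}

The main question left open is whether Theorem~\ref{thm:main} has an analogue
for ordinary packings. Is there a constant $C$ such that \eqref{eq:vizing} holds
whenever $\gamma(G)\ge C\rho(G)$ and $\gamma(H)\ge C\rho(H)$? By \eqref{eq:p2},
an inequality $\gamma(G\bx H)\ge\kappa\,p_2(G)\,p_2(H)$ with some $\kappa>1$
would suffice. It would also cover the range $\rho\ll\gamma\approx\rtwo$, which
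Aliabadi and Krop~\cite{AK} identify as the obstacle for their method and which
Theorem~\ref{thm:main} does not reach.

It would also be interesting to remove the restriction $r,d\ge27$ from
Theorem~\ref{thm:regular}. Finally, the central estimate
\eqref{eq:minorants} is a positivity statement for a quadratic polynomial, and
we chose its parameters by hand. Semidefinite programming, as used
in~\cite{GKMW}, could search richer families of potentials. Each certificate
found in this way would apply to graphs of all orders.

\end{document}
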